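\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\renewcommand{\subset}{\subseteq}
\newcommand{\rest}{\restriction}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Pow{\mathcal{P}}
\newcommand\CC{\mathcal{C}}
\newcommand\BP{\mathbf{\Pi}}
\newcommand\BS{\mathbf{\Sigma}}
\newcommand{\set}[2]{\left\{ #1 :\, #2 \right\}}

\title[The Hjorth-Kechris-Louveau hierarchy and nilpotent groups]{The Hjorth-Kechris-Louveau hierarchy, iterated jumps, and nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

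\begin{document}

\begin{abstract}
Hjorth, Kechris and Louveau (1998) refined the Friedman-Stanley hierarchy by equivalence relations $\cong^\ast_{\alpha+1,\beta}$, and Shani (2021) proved their conjecture that this refinement is strict.
We show that $\cong^\ast_{\alpha+1,\beta}$, for $1\leq\beta<\alpha$, cannot be reached even by transfinitely iterating countable products and the jumps which produce the lower levels, starting from arbitrary potentially $\BP^0_{\alpha+1}$ equivalence relations.

We also determine which groups are needed.
For each countable group $\Delta$ we find a Polishable subgroup of $\Delta^\N$ whose coset relation reduces to $\cong^\ast_{\alpha+1,\beta}$, and which requires exactly as many iterations as the nilpotency class of $\Delta$.
So groups of class $2$ already separate all the levels, whereas abelian groups are known to separate none.

Finally, the Borel sets, ordered by inclusion, embed between $\cong^\ast_{\alpha+1,\beta}$ and $\cong^\ast_{\alpha+1,\beta+1}$.
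\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $E$ and $F$ be equivalence relations on standard Borel spaces $X$ and $Y$.
A Borel map $f\colon X\to Y$ is a \textbf{homomorphism} from $E$ to $F$ if $x\mathrel{E}x'$ implies $f(x)\mathrel{F}f(x')$, and a \textbf{reduction} if the converse holds as well.
We write $E\leq_B F$ when a reduction exists.
The relation $E$ is \textbf{potentially} $\BP^0_\xi$ if it reduces to a $\BP^0_\xi$ equivalence relation on a Polish space.

The \textbf{Friedman-Stanley jump} $F^+$ relates two sequences in $Y^\omega$ when they meet the same $F$-classes \cite{FS89}.
Its iterates correspond to the following ranks of sets.
Regard the natural numbers as atoms and put $\Pow^0=\N$.
For $1\leq\gamma<\omega_1$ let $\Pow^{<\gamma}=\bigcup_{\delta<\gamma}\Pow^\delta$, and let $\Pow^\gamma$ consist of the countable subsets of $\Pow^{<\gamma}$.
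We denote by $\cong_\gamma$ and $\cong_{<\gamma}$ the Borel equivalence relations which identify two codes for the same member of $\Pow^\gamma$ and of $\Pow^{<\gamma}$, respectively.

\subsection{The relations of Hjorth, Kechris and Louveau as jumps}
In order to classify the potential complexities of actions of closed subgroups of $S_\infty$, Hjorth, Kechris and Louveau \cite{HKL98} introduced a hierarchy between $\cong_\alpha$ and $\cong_{\alpha+1}$.
Their definition can be applied to any Borel equivalence relation in place of $\cong_\alpha$.

\begin{defn}\label{def;jump}
Let $F$ be a Borel equivalence relation on $Y$ and $1\leq\gamma<\omega_1$.
A \textbf{$\gamma$-system} over $F$ is a non-empty countable set $R\subset Y/F\times Y/F\times\Pow^{<\gamma}$ such that, if $B$ is the set of $F$-classes occurring in $R$:
\begin{itemize}
    \item[(J1)] for all $a,b\in B$ there is $z$ with $(a,b,z)\in R$;
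    \item[(J2)] if $(a,b,z)\in R$ and $(a,b',z)\in R$ then $b=b'$.
\end{itemize}
The third coordinates are called \textbf{labels}.
Let $J_\gamma(F)$ be the restriction of $(F\times F\times{\cong_{<\gamma}})^+$ to the Borel set of sequences which enumerate a $\gamma$-system.
\end{defn}

Thus, once one member of $B$ is given, all the others can be named by labels of rank less than $\gamma$.
For $\alpha\geq 2$, $1\leq\gamma\leq\alpha$ and $\delta<\alpha$ put
\begin{equation*}
    {\cong^\ast_{\alpha+1,<\gamma}}=J_\gamma(\cong_\alpha),\qquad {\cong^\ast_{\alpha+1,\delta}}=J_{\delta+1}(\cong_\alpha).
\end{equation*}
Up to bireducibility these include all the relations $\cong^\ast$ of \cite{HKL98} (see Remark~\ref{remark;conventions}).
Hjorth, Kechris and Louveau conjectured that they are distinct, and this is the main theorem of \cite{Sha21}.

\begin{thm}[Shani \cite{Sha21}]\label{thm;Shani}
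If $\gamma<\delta<\alpha<\omega_1$ then ${\cong^\ast_{\alpha+1,\gamma}}<_B{\cong^\ast_{\alpha+1,\delta}}$.
\end{thm}

Shani also states, without proof, that $\cong^\ast_{\alpha+1,\gamma+1}$ is not reducible to $(\cong^\ast_{\alpha+1,\gamma})^\omega$ when $1\leq\gamma$ and $\gamma+1<\alpha$.
We know of no stronger separation of these levels.
In these results the target is obtained from $\cong_\alpha$ by a single jump.
We will allow any countable number of jumps, and will not require the base to be classifiable by countable structures.

\begin{defn}
Fix $2\leq\beta\leq\alpha<\omega_1$.
Let $\CC^0_{\alpha,\beta}$ be the class of all potentially $\BP^0_{\alpha+1}$ equivalence relations.
For $0<\xi<\omega_1$, let $\CC^\xi_{\alpha,\beta}$ consist of the relations which reduce to a countable product $\prod_i J_{\gamma_i}(F_i)$, where $1\leq\gamma_i<\beta$ and $F_i\in\bigcup_{\eta<\xi}\CC^\eta_{\alpha,\beta}$.
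Let $\CC_{\alpha,\beta}=\bigcup_{\xi<\omega_1}\CC^\xi_{\alpha,\beta}$.
\end{defn}

The class $\CC^1_{\alpha,\beta}$ already contains all countable products of the relations $\cong^\ast_{\alpha+1,<\gamma}$, $\gamma<\beta$.
The class $\CC_{\alpha,\beta}$ is closed under countable products and under the $\Gamma$-jumps of Clemens and Coskey, so by \cite{CC22} the potential complexity of its members is unbounded.
Our main result is the following.

\begin{thm}\label{thm;main}
For all $2\leq\beta\leq\alpha<\omega_1$, the relation $\cong^\ast_{\alpha+1,<\beta}$ is not in $\CC_{\alpha,\beta}$.
\end{thm}

Theorem~\ref{thm;Shani} follows by taking $\beta=\delta+1$.
Neither parameter can be improved.
A single application of $J_\beta$ to $\cong_\alpha$ produces $\cong^\ast_{\alpha+1,<\beta}$, and this relation is itself potentially $\BP^0_{\alpha+2}$.

\subsection{Which groups separate the levels}
A Polish group is \textbf{non-Archimedean} if its open subgroups form a basis at the identity, equivalently, if it is isomorphic to a closed subgroup of $S_\infty$.
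One motivation for the conjecture was a theorem of \cite{HKL98}: if an orbit equivalence relation of an \textit{abelian} non-Archimedean Polish group reduces to $\cong^\ast_{\alpha+1,<\alpha}$, then it reduces to $\cong^\ast_{\alpha+1,0}$.
The next two theorems describe exactly what happens for other groups.
Below, a countable group $\Delta$ is discrete and $\Delta^\N$ has the product topology.

\begin{thm}\label{thm;groups}
Let $2\leq\beta\leq\alpha<\omega_1$ and let $\Delta$ be a countable group.
There is a subgroup $G$ of $\Delta^\N$, with a finer non-Archimedean Polish group topology, whose coset equivalence relation $E_\Delta$ satisfies:
\begin{enumerate}
    \item $E_\Delta\leq_B{\cong^\ast_{\alpha+1,<\beta}}$;
    \item for $1\leq d<\omega$, $E_\Delta\in\CC^d_{\alpha,\beta}$ if and only if $\Delta$ is nilpotent of class at most $d$;
    \item $E_\Delta\in\CC_{\alpha,\beta}$ if and only if $\Delta$ is nilpotent.
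\end{enumerate}
Parts (2) and (3) also hold for the restriction of $E_\Delta$ to any non-meager Borel set.
\end{thm}

The positive direction holds for all actions.
For a countable group $\Gamma$, the \textbf{$\Gamma$-jump} $F^{[\Gamma]}$ of \cite{CC22} relates $x,y\in Y^\Gamma$ when some shift of $x$ is coordinatewise $F$-equivalent to $y$.

\begin{thm}\label{thm;nilpotent}
Let $\alpha\geq 2$, $\Gamma=\bigoplus_\omega\Z$, $F_0={\cong_\alpha}$ and $F_{i+1}=F_i^{[\Gamma]}$.
Let $E$ be induced by a Borel action of a non-Archimedean Polish group which is nilpotent of class at most $d$.
If $E\leq_B{\cong^\ast_{\alpha+1,<\alpha}}$ then $E\leq_B F_d$, and so $E\in\CC^d_{\alpha,\beta}$ for every $\beta$ with $2\leq\beta\leq\alpha$.
\end{thm}

For $d=1$ this gives the theorem of \cite{HKL98} just mentioned.
It follows that a group law collapses the hierarchy only if it implies commutativity.

\begin{cor}\label{cor;varieties}
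Let $2\leq\beta\leq\alpha<\omega_1$.
For a variety of groups $\mathcal{V}$ the following are equivalent:
\begin{itemize}
    \item $\mathcal{V}$ contains a non-abelian group;
    \item some non-Archimedean Polish group in $\mathcal{V}$ induces an orbit equivalence relation which reduces to $\cong^\ast_{\alpha+1,<\beta}$, but not to any countable product of the relations $\cong^\ast_{\alpha+1,<\gamma}$, $\gamma<\beta$.
\end{itemize}
\end{cor}

For example, taking $\Delta$ dihedral of order $8$, all the levels are separated by groups of class $2$ and exponent $4$.
Taking $\Delta=S_3$, Theorem~\ref{thm;main} is witnessed by metabelian groups.

\subsection{Generic homomorphisms and the gaps between levels}
When $\Delta$ is perfect, for instance $\Delta=A_5$, the members of $\CC_{\alpha,\beta}$ generically see no more of $E_\Delta$ than $\cong_\alpha$ does.

\begin{thm}\label{thm;homomorphisms}
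Suppose that $\Delta=[\Delta,\Delta]$.
There is an equivalence relation $\hat{E}\supseteq E_\Delta$ with $\hat{E}\leq_B{\cong_\alpha}$ such that every Borel homomorphism from $E_\Delta$ to a member of $\CC_{\alpha,\beta}$ is, on a comeager set, a homomorphism from $\hat{E}$.
\end{thm}

By varying $\Delta$ we find that each step of the hierarchy has the features which Adams and Kechris \cite{AK00} discovered among the countable Borel equivalence relations.

\begin{thm}\label{thm;gaps}
Suppose that $F\in\CC_{\alpha,\beta}$ and $F\leq_B{\cong^\ast_{\alpha+1,<\beta}}$; for example, let $F$ be $\cong^\ast_{\alpha+1,<\gamma}$ with $\gamma<\beta$.
Then the Borel subsets of $\N^\N$, ordered by inclusion, embed into the interval between $F$ and $\cong^\ast_{\alpha+1,<\beta}$.
Moreover, this interval contains a Borel family of equivalence relations on which $\leq_B$ is $\BS^1_2$-hard.
\end{thm}

\subsection{Outline and related work}
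The proof in \cite{Sha21} goes through symmetric models.
Ours uses only Baire category and does not rely on Theorem~\ref{thm;Shani}.
To a Borel map defined on $\Delta^\N$ we attach the group of translations which generically preserve it.
A bound on the potential complexity of the target makes this group closed in a suitable Polish topology (Section~\ref{sec;stabilizers}).
Each jump $J_\gamma$ with $\gamma<\beta$ then costs one step down the lower central series of $\Delta$ (Section~\ref{sec;irreducibility}).
The groups are built in Section~\ref{sec;construction}.
Theorems~\ref{thm;nilpotent} and \ref{thm;gaps} are proved in Sections~\ref{sec;nilpotent} and \ref{sec;gaps}.

Several ingredients come from earlier work.
Taking a generic object of high rank modulo finite changes, with the changes named by objects of lower rank, is the idea behind the invariants of \cite[Section~6]{Sha21}.
Polishable subgroups of prescribed complexity are built by transfinite recursion in \cite[Section~5]{HKL98}, \cite{FaS06} and \cite{Lup26}, and our trees follow that pattern.
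Lemma~\ref{lem;Borel-subgroups} is a concrete case of the theory of Solecki \cite{Sol99} and Farah-Solecki \cite{FaS06}.
Lemma~\ref{lem;localization} is a form of Hjorth's orbit continuity lemma \cite{Hjo00}.
Lemma~\ref{lem;primes} is in the spirit of the ergodicity results for $\Gamma$-jumps in \cite{Sha22}, and the passage from it to Theorem~\ref{thm;gaps} follows \cite{AK00}.
For a natural classification problem at the level $\cong^\ast_{3,1}$ see \cite{CMMS23}, for TSI groups see \cite{All20}, and for later work on the relations $\cong_\alpha$ themselves see \cite{Sha24,Sha26}.

\section{Preliminaries}\label{sec;prelim}

\begin{fact}[See \cite{FS89,HKL98}]\label{fact;ranks}
Let $1\leq\gamma<\omega_1$.
\begin{enumerate}
    \item $\cong_\gamma$ is potentially $\BP^0_{\gamma+1}$.
    \item $(\cong_\gamma)^+\leq_B{\cong_{\gamma+1}}$ and $(\cong_\gamma)^\omega\leq_B{\cong_\gamma}$.
    \item Finite tuples from $\Pow^{<\gamma}$ can be coded injectively by members $\langle z_1,\dots,z_k\rangle$ of $\Pow^{<\gamma}$, by a map which is Borel on codes.
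\end{enumerate}
\end{fact}

\begin{remark}\label{remark;conventions}
An invariant in \cite{HKL98} is a pair $(B,R)$ as in Definition~\ref{def;jump}, with the extra requirement that the labels lie in the transitive closure of $B$.
For $\gamma\leq\alpha$ this makes no difference up to bireducibility.
Given a $\gamma$-system over $\cong_\alpha$, replace each label $z$ by $\langle 1,z\rangle$, and each $a\in B$ by
\begin{equation*}
    \set{\langle 0,w\rangle}{w\in a}\cup\set{\langle 1,z\rangle}{z\text{ is a label of }R}\in\Pow^\alpha.
\end{equation*}
The new system meets the requirement and determines the old one.
\end{remark}

The relation $J_\gamma(F)$ is $\leq_B$-monotone in $\gamma$ and in $F$.
We also have
\begin{equation}\label{eq;jump-facts}
    F\leq_B J_1(F),\qquad F^{[\Gamma]}\leq_B J_1(F^\omega),\qquad {=_\R}\times J_\gamma(F)\leq_B J_\gamma({=_\R}\times F).
\end{equation}
For the first, use systems with one triple.
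For the second, send $x\in Y^\Gamma$ to the system $\set{([sx],[s'sx],s')}{s,s'\in\Gamma}$, where brackets denote classes modulo coordinatewise $F$-equivalence.
For the third, attach the real to every member of $B$.

We use the Kuratowski-Ulam theorem and the following standard facts.

\begin{fact}[See \cite{Kec95}]\label{fact;category}
\hfill
\begin{enumerate}
    \item If $X,Y$ are Polish and $A\subset X\times Y$ is $\BP^0_\xi$, then $\set{x}{A_x\text{ is comeager}}$ is $\BP^0_\xi$.
    \item A $G_\delta$ subgroup of a Polish group is closed. A comeager subgroup is the whole group.
\end{enumerate}
\end{fact}

\subsection{Notation}
``For generic $x$'' and $\forall^\ast x$ mean ``for comeagerly many $x$''.
For a subgroup $M$ of a group $X$, $E(M)$ is the equivalence relation on $X$ whose classes are the cosets $Mx$.
If $M'\leq M$ has countable index then
\begin{equation}\label{eq;index}
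    E(M)\leq_B E(M')^+,
\end{equation}
by the map $x\mapsto(g_ix)_{i<\omega}$, where $M=\bigcup_i M'g_i$.
The lower central series of $\Delta$ is indexed by $\Delta_0=\Delta$ and $\Delta_{i+1}=[\Delta_i,\Delta]$, so $\Delta$ has class at most $d$ when $\Delta_d=1$.

\section{The groups}\label{sec;construction}

Fix $2\leq\beta\leq\alpha<\omega_1$ and a countable group $\Delta$.

\subsection{The construction}
Let
\begin{equation*}
    \Lambda=\Delta\times\Delta,\qquad N=\Delta\times\{1\},\qquad H=\set{(c,c)}{c\in\Delta},\qquad N_i=\Delta_i\times\{1\},
\end{equation*}
and let $\pi\colon\Lambda\to\Delta$ be the second projection.
Then $N=\ker\pi$, $\pi(H)=\Delta$, $\Lambda=HN$ and $H\cap N=1$.
Moreover,
\begin{equation}\label{eq;commutators}
    N_{i+1}\text{ is generated by }\set{aha^{-1}h^{-1}}{a\in N_i,\ h\in H}.
\end{equation}

Choose nondecreasing sequences of ordinals $\beta_n,\alpha_n$ with $1\leq\beta_n\leq\alpha_n$, $\sup_n(\beta_n+1)=\beta$ and $\sup_n(\alpha_n+1)=\alpha$.
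Let $T$ be a disjoint union of countable well-founded trees $T_n$, $n<\omega$, with rank function $\rho$, such that:
\begin{itemize}
    \item the root $r_n$ of $T_n$ has rank $\alpha_n$;
    \item a node $t$ is either a leaf, of rank $0$, or has children $tk$, $k<\omega$, where $\rho(tk)$ is nondecreasing in $k$ and $\sup_k(\rho(tk)+1)=\rho(t)$.
\end{itemize}
Fix $t_n\in T_n$ of rank $\beta_n$.
(A node of least rank among those of rank at least $\beta_n$ will do.)
Let $T_{<\gamma}$ be the set of nodes of rank less than $\gamma$; note that $T_{<\alpha}=T$.
The \textbf{cone} of $t$ consists of $t$ and its descendants.
Let $L$ be the set of leaves, and $L_t$ the set of leaves in the cone of $t$.

We work in the Polish group $X=\Lambda^L$, which is isomorphic to $\Delta^\N$.
For $g\in X$ we assign \textbf{values} to other nodes by recursion on rank:
$g(t)$ is defined if all the $g(tk)$ are defined and eventually constant in $k$, and it is then their eventual value.
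When $g(t)$ is defined, let $\partial_tg=g(t)$ if $t$ is a leaf, and $\partial_tg=(g(tk))_{k<\omega}$ otherwise.
In both cases $\partial_t$ is a homomorphism into a countable group, and $\partial_tg$ determines $g(t)$.

\begin{defn}\label{def;K-gamma}
For $1\leq\gamma\leq\alpha$ let $K_\gamma$ be the group of all $g\in X$ such that
\begin{itemize}
    \item[(i)] $g(t)$ is defined for every $t\in T_{<\gamma}$;
    \item[(ii)] for each $n$, $\pi(g(t))$ is the same for all $t\in T_n$ with $\beta_n\leq\rho(t)<\gamma$.
\end{itemize}
\end{defn}

The map $g\mapsto(\partial_tg)_{t\in T_{<\gamma}}$ embeds $K_\gamma$ in a countable product of countable discrete groups.
The image is closed, as it is defined by conditions involving two coordinates each.
We give $K_\gamma$ the resulting Polish topology.
Then $K_1=X$, and the inclusion $K_\gamma\to K_\delta$ is continuous for $\delta\leq\gamma$.

Write $K=K_\alpha$.
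For finite $I\subset T$ let $W_I=\set{g\in K}{\partial_tg=1\text{ for all }t\in I}$.
These open normal subgroups form a basis at the identity of $K$.
We have $K=\prod_nG_n$, with the product topology, where $G_n$ consists of the members of $K$ which are trivial outside $T_n$.
For $\Theta\leq\Lambda$ put
\begin{equation*}
    G_n[\Theta]=\set{g\in G_n}{g(r_n)\in\Theta}.
\end{equation*}
For $a\in\Lambda$ let $a_{[n]}\in G_n$ have value $a$ at every node of $T_n$.
For $\bar{a}=(a_0,\dots,a_{m-1})\in N^{<\omega}$ let $g_{\bar{a}}=\prod_{n<m}(a_n)_{[n]}$.

\begin{defn}
Let $U=\prod_nG_n[H]$ and
\begin{equation*}
    G=\set{g\in K}{g(r_n)\in H\text{ for all but finitely many }n}.
\end{equation*}
Let $E_\Delta=E(G)$, an equivalence relation on $X$.
\end{defn}

The group $U$ is closed in $K$, and $G=\bigcup_{\bar{a}}Ug_{\bar{a}}$ since $\Lambda=HN$.
So $U$ has countable index in $G$.
For $g\in G$, the group $U\cap g^{-1}Ug$ contains $U\cap W_I$, where $I=\set{r_n}{g(r_n)\notin H}$.
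Hence $G$ is a non-Archimedean Polish group when $U$ is declared to be an open subgroup.
The groups $U_I=U\cap W_I$ form a basis at its identity.
In particular,
\begin{equation}\label{eq;open}
    \text{every open subgroup of $G$ contains $G_n[H]$ for all but finitely many $n$.}
\end{equation}
A finitely supported member of $X$ has value $1$ at every node which is not a leaf.
It therefore belongs to $U$, and so $G$ is dense in $X$.

\subsection{The upper bound}

\begin{lem}\label{lem;ranks}
$E(U)\leq_B{\cong_\alpha}$ and $E(K)\leq_B{\cong_\alpha}$.
Furthermore, for each $n$ there is a map $\ell_n\colon X\to\Pow^{\beta_n}$, with a Borel lift to codes, such that for $u\in K$ and $y\in X$,
\begin{equation*}
    \ell_n(uy)=\ell_n(y)\iff\partial_{t_n}u=1.
\end{equation*}
\end{lem}
\begin{proof}
For $t\in T_n$ let $P_t$ be the group of all $g\in\Lambda^{L_t}$ such that $g(t)$ is defined and equal to $1$, and $g(s)\in N$ for every $s$ in the cone of $t$ with $\rho(s)\geq\beta_n$.
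If $t$ is not a leaf, let $Q_t$ be the kernel of $\partial_t$ on $P_t$.
Then $Q_t=\prod_kP_{tk}$, and $Q_t$ has countable index in $P_t$.
For a leaf $t$, $E(P_t)$ is equality on $\Lambda$.
By induction on rank, using Fact~\ref{fact;ranks} and \eqref{eq;index},
\begin{equation*}
    E(Q_t)\leq_B{\cong_{\rho(t)}}\quad\text{and}\quad E(P_t)\leq_B{\cong_{\rho(t)+1}}.
\end{equation*}

Identify $G_n$ with a subgroup of $\Lambda^{L_{r_n}}$.
By (ii), the kernel of $\partial_{r_n}$ on $G_n$ is $Q_{r_n}$.
So $Q_{r_n}$ has countable index in both $G_n[H]$ and $G_n$, and the coset relations of these two groups reduce to $\cong_{\alpha_n+1}$.
Taking products over $n$ gives the first assertion.

Let $\ell_n(y)\in\Pow^{\beta_n}$ be the invariant of $y\rest L_{t_n}$ given by a reduction of $E(Q_{t_n})$ to $\cong_{\beta_n}$.
For $u\in K$ we have $u\rest L_{t_n}\in Q_{t_n}$ exactly when $\partial_{t_n}u=1$, since $t_n$ is the only node of rank at least $\beta_n$ in its cone.
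\end{proof}

\begin{prop}\label{prop;upper}
$E_\Delta\leq_B{\cong^\ast_{\alpha+1,<\beta}}$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem;ranks} it is enough to reduce $E_\Delta$ to $J_\beta(E(U))$.
Identify $N^{<\omega}$ with a subset of $\N$.
For $x\in X$ let $R(x)$ be the set of all triples
\begin{equation*}
    \bigl(Uy,\ Ug_{\bar{a}}y,\ \langle\bar{a},\ell_0(y),\dots,\ell_{m-1}(y)\rangle\bigr),\qquad y\in Gx,\ m<\omega,\ \bar{a}\in N^m.
\end{equation*}
The labels are in $\Pow^{<\beta}$.
Property (J1) holds because $G=\bigcup_{\bar{a}}Ug_{\bar{a}}$.

Fix $\bar{a}\in N^m$, and suppose that $u\in U$ satisfies $\partial_{t_n}u=1$ for all $n<m$.
By (ii), $\pi(u(r_n))=\pi(u(t_n))=1$ for these $n$, so $u(r_n)\in H\cap N=1$.
Hence $g_{\bar{a}}ug_{\bar{a}}^{-1}\in U$, and $y$ and $uy$ give the same triple.
This has two consequences.
First, (J2) holds: if $y$ and $y'$ give the same first entry and the same label, then $y'=uy$ for such a $u$.
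Second, the set of such $u$ is an open subgroup of $G$, so $R(x)$ is unchanged if $y$ ranges only over $Dx$, for a fixed countable dense $D\subset G$.

Thus $R(x)$ is a $\beta$-system with an enumeration which is Borel in $x$.
It depends only on $Gx$, and $Gx$ is the union of the cosets occurring in it.
\end{proof}

\section{Borel subgroups and generic stabilizers}\label{sec;stabilizers}

\subsection{Borel subgroups}

\begin{lem}\label{lem;approximation}
Let $1\leq\gamma<\alpha$ and let $V$ be an open subgroup of $G$.
Then the closure of $V$ in $K_\gamma$ contains an open subgroup of $K_{\gamma+1}$.
\end{lem}
\begin{proof}
We may assume that $V=U_I$.
Let $I'\subset T_{<\gamma+1}$ consist of
\begin{itemize}
    \item[(a)] the nodes in $I$ of rank at most $\gamma$;
    \item[(b)] the children of rank less than $\gamma$ of those nodes in $I$ which have rank greater than $\gamma$;
    \item[(c)] the roots of rank less than $\gamma$;
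    \item[(d)] the nodes $t_n$ such that $\beta_n<\gamma$ and $T_n$ meets $I$.
\end{itemize}
This set is finite, since $\rho(tk)$ and $\alpha_n$ are nondecreasing and $\gamma<\alpha$.
Let $w\in K_{\gamma+1}$ satisfy $\partial_tw=1$ for all $t\in I'$, and let $M\subset T_{<\gamma}$ be finite.
We must find $u\in U_I$ with $\partial_tu=\partial_tw$ for all $t\in M$.

Let $C\subset T_{<\gamma}$ be the union of the cones of the members of $M$.
If $\beta_n<\gamma$, let $h_n\in H$ satisfy $\pi(h_n)=\pi(w(t_n))$.
Otherwise let $h_n=1$.
Define
\begin{equation*}
    u(s)=w(s)\ \text{ for }s\in C,\qquad u(s)=h_n\ \text{ for }s\in T_n\setminus C.
\end{equation*}
All children of a node in $C$ are in $C$, and a node outside $C$ has only finitely many children in $C$.
So these are the values of a member $u$ of $X$, and $\partial_tu=\partial_tw$ for $t\in M$.

If $s\in T_n\cap C$ has rank at least $\beta_n$, then $\beta_n<\gamma$ and $\pi(u(s))=\pi(w(t_n))=\pi(h_n)$.
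Thus $u\in K$.
By (c), $u(r_n)$ is either $1$ or $h_n$, so $u\in U$.
Finally let $t\in I\cap T_n$, so that $h_n=1$ by (d).
Let $s=t$ if $t$ is a leaf, and let $s$ be any child of $t$ otherwise.
If $s\notin C$ then $u(s)=h_n=1$.
If $s\in C$ then $\rho(s)<\gamma$, and $u(s)=w(s)=1$ by (a) or (b).
So $\partial_tu=1$, and $u\in U_I$.
\end{proof}

\begin{lem}\label{lem;Borel-subgroups}
Let $1\leq\gamma\leq\alpha$, and let $S$ be a $\BP^0_{\gamma+1}$ subgroup of $X$ which contains an open subgroup of $G$.
Then $S\cap K_\gamma$ is closed in $K_\gamma$.
If $\gamma<\alpha$, then $S$ contains an open subgroup of $K_{\gamma+1}$.
\end{lem}
\begin{proof}
For a Borel set $A\subset X$ and an open subgroup $V$ of $G$, consider the Vaught transform $A^V=\set{x\in X}{\forall^\ast v\in V\,(xv\in A)}$.
It is invariant under right multiplication by $V$.
If $A=X\setminus\bigcup_iA_i$ with each $A_i$ Borel, then
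\begin{equation}\label{eq;Vaught}
    X\setminus A^V=\bigcup_{i,V',v}A_i^{V'}v^{-1},
\end{equation}
where $V'$ ranges over the groups $U_I$ contained in $V$, and $v$ ranges over a countable dense subset of $V$.

We show by induction on $1\leq\delta\leq\alpha$ that for every $A\in\BP^0_\delta$ and every $V$:
\begin{enumerate}
    \item $A^V\cap K_\delta$ is closed in $K_\delta$;
    \item if $\delta<\alpha$ then $A^V\cap K_{\delta+1}$ is open in $K_{\delta+1}$.
\end{enumerate}
Given (1), the set $A^V\cap K_\delta$ is invariant under right multiplication by the closure of $V$ in $K_\delta$, so (2) follows from Lemma~\ref{lem;approximation}.
For $\delta=1$, (1) holds since $A^V=\set{x}{xV\subset A}$.
For $\delta>1$, write $A=X\setminus\bigcup_iA_i$ with $A_i\in\BP^0_{\delta_i}$ and $1\leq\delta_i<\delta$.
By (2) for $\delta_i$, every set in the union \eqref{eq;Vaught} meets $K_\delta$ in an open set.
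This gives (1).

Now take an open subgroup $V$ of $G$ contained in $S$, so that $S=S^V$.
Write $S=X\setminus\bigcup_iA_i$ with $A_i\in\BP^0_\gamma$.
By (1) and \eqref{eq;Vaught}, $S\cap K_\gamma$ is $G_\delta$ in $K_\gamma$.
Being a subgroup, it is closed.
The last assertion follows from Lemma~\ref{lem;approximation}.
\end{proof}

\subsection{Generic stabilizers}
A \textbf{box} is a subset of $X$ obtained by prescribing finitely many coordinates.
For a box $O$ let $X_O=\set{g\in X}{gO=O}$.
This is an open subgroup of $X$, and it contains $\prod_{n\geq m}G_n$ for all large $m$.
We say that a property holds for \textbf{densely many} boxes in $O$ if every box in $O$ contains a box with the property.
A statement which is generically true on densely many boxes in $O$ is generically true on $O$.

\begin{defn}
Let $O$ be a box, $F$ a Borel equivalence relation on $Y$, and $f\colon O\to Y$ a Borel map.
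The \textbf{generic stabilizer} of $f$ is the group
\begin{equation*}
    S(f)=S(f,F)=\set{g\in X_O}{\forall^\ast x\in O\ \bigl(f(gx)\mathrel{F}f(x)\bigr)}.
\end{equation*}
\end{defn}

This group is unchanged if $f$ is altered on a meager set or composed with a reduction.
For a smaller box $O'$ we have $S(f\rest O')\supseteq S(f)\cap X_{O'}$.

\begin{lem}\label{lem;complexity}
If $\xi\geq 2$ and $F$ is potentially $\BP^0_\xi$, then $S(f,F)$ is $\BP^0_\xi$ in $X$.
\end{lem}
\begin{proof}
We may assume that $F$ is $\BP^0_\xi$ on a Polish space.
Let $C\subset O$ be a dense $G_\delta$ set on which $f$ is continuous.
The set of $(g,x)\in X_O\times O$ with $x\in C$, $gx\in C$ and $f(gx)\mathrel{F}f(x)$ is $\BP^0_\xi$.
Apply Fact~\ref{fact;category}(1).
\end{proof}

\begin{lem}\label{lem;localization}
Let $f\colon O\to Y$ be Borel, $F$ a Borel equivalence relation on $Y$, and $V\subset X_O$ an open subgroup of $G$.
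Suppose that for generic $x\in O$ the map $v\mapsto[f(vx)]_F$ takes only countably many values on some comeager subset of $V$.
Then for densely many boxes $O'\subset O$, $S(f\rest O',F)$ contains an open subgroup of $G$.
\end{lem}
\begin{proof}
For each of the countably many groups $V'=U_I$ contained in $V$, let
\begin{equation*}
    D_{V'}=\set{x\in O}{\forall^\ast v\in V'\ \bigl(f(vx)\mathrel{F}f(x)\bigr)},
\end{equation*}
and let $D$ be the union of these Borel sets.
Take $x$ as in the hypothesis.
The fibers of $v\mapsto[f(vx)]_F$ have the Baire property, and countably many of them cover a comeager subset of $V$.
So for generic $u\in V$ the fiber containing $u$ is comeager in some $V'u$, which means that $ux\in D$.
By Kuratowski-Ulam there is $u\in V$ such that $ux\in D$ for generic $x$.
Thus $D$ is comeager in $O$.

It follows that for densely many boxes $O'$ there is $V'$ such that $D_{V'}$ is comeager in $O'$.
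Put $V''=V'\cap X_{O'}$.
By Kuratowski-Ulam again, $S(f\rest O')\cap V''$ is a comeager subgroup of $V''$, so it equals $V''$.
\end{proof}

\section{Irreducibility}\label{sec;irreducibility}

For $e\in\omega^\omega$ and $m<\omega$ define
\begin{equation*}
    N[e,m]=\prod_{n\geq m}G_n[N_{e(n)}]\leq K.
\end{equation*}

\begin{defn}
A Borel map $f\colon O\to Y$ is \textbf{$(e,m)$-symmetric}, with respect to $F$, if $S(f,F)$ contains an open subgroup of $G$ and contains $G_n[N_{e(n)}]$ for each $n\geq m$.
For $\varphi\in\omega^\omega$, say that $F$ has \textbf{depth} $\varphi$ if for all $e$ and $m$, every $(e,m)$-symmetric map $f$, on any box, satisfies
\begin{equation*}
    N[e+\varphi,m]\subset S(f,F).
\end{equation*}
\end{defn}

To obtain this inclusion it is enough to prove it with some $m'\geq m$ in place of $m$, since the finitely many missing factors already lie in $S(f,F)$.
In particular, if $F$ has depth $\varphi$, and $\psi(n)\geq\varphi(n)$ for all large $n$, then $F$ has depth $\psi$.

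\begin{lem}\label{lem;depth-basic}
\hfill
\begin{enumerate}
    \item Every potentially $\BP^0_{\alpha+1}$ equivalence relation has depth $0$.
    \item If $F\leq_B F'$ and $F'$ has depth $\varphi$, then so does $F$.
    \item If each $F_i$, $i<\omega$, has depth $\varphi$, then so does $\prod_iF_i$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $f$ be $(e,m)$-symmetric.
By Lemmas~\ref{lem;complexity} and \ref{lem;Borel-subgroups}, $S(f)\cap K$ is closed in $K$.
The groups $G_n[N_{e(n)}]$, $n\geq m$, generate a dense subgroup of $N[e,m]$.
Part (2) holds because reductions preserve generic stabilizers.
Part (3) holds because the generic stabilizer of a map into a product is the intersection of those of its coordinates.
\end{proof}

The next proposition is where the rank of the labels matters.

\begin{prop}\label{prop;depth-jump}
If $F$ has depth $\varphi$ and $1\leq\gamma<\beta$, then $J_\gamma(F)$ has depth $\varphi+1$.
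\end{prop}
\begin{proof}
Let $f$ be an $(e,m)$-symmetric map from a box $O$ to the domain of $J_\gamma(F)$.
Write $f(x)=(p_k(x),q_k(x),z_k(x))_{k<\omega}$, and let $R(x)$ be the $\gamma$-system enumerated by $f(x)$.
We do not distinguish $z_k(x)$ from the label which it codes.
Let $V\subset S(f)$ be an open subgroup of $G$.
By Kuratowski-Ulam, for generic $x$ we have $R(vx)=R(x)$ for generic $v\in V$.
As $R(x)$ is countable, Lemma~\ref{lem;localization} applies to each of the maps $p_k$, $q_k$ and $z_k$.

\begin{claim}\label{claim;labels}
Fix $k$.
For densely many boxes $O'\subset O$ there is a finite $M\subset T_{<\gamma}$ with $W_M\subset S(z_k\rest O')$.
\end{claim}
\begin{proof}
For densely many $O'$, the group $S=S(z_k\rest O')$ contains an open subgroup of $G$, and one of the following holds generically on $O'$: either $z_k$ is a constant natural number, or $z_k$ takes values in $\Pow^\delta$ for a fixed $\delta$ with $1\leq\delta<\gamma$.
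In the first case $S=X_{O'}$, and $M$ can be taken to be a set of leaves.
In the second case $S$ is $\BP^0_{\delta+1}$, by Fact~\ref{fact;ranks}(1) and Lemma~\ref{lem;complexity}.
Since $\delta<\alpha$, Lemma~\ref{lem;Borel-subgroups} shows that $S$ contains an open subgroup of $K_{\delta+1}$.
It therefore contains $W_M$ for some finite $M\subset T_{<\delta+1}$.
\end{proof}

\begin{claim}\label{claim;members}
Let $b$ be one of the maps $p_k$ or $q_k$.
Let $O'\subset O$ be a box such that $S'=S(b\rest O',F)$ contains an open subgroup of $G$.
Then $G_n[N_{e(n)+1}]\subset S'$ for all large $n$.
\end{claim}
\begin{proof}
Using \eqref{eq;open}, take any $n\geq m$ so large that
\begin{equation*}
    \beta_n\geq\gamma,\qquad G_n\subset X_{O'},\qquad G_n[H]\subset S'\cap S(f).
\end{equation*}
Fix $a\in N_{e(n)}$ and $h\in H$, and write $\tilde{a}=a_{[n]}$ and $\tilde{h}=h_{[n]}$.
As $\tilde{a}\in S(f)$, for generic $x\in O'$ both $[b(x)]_F$ and $[b(\tilde{a}x)]_F$ occur in $R(x)$.
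By (J1) there is then some $j$ with
\begin{equation}\label{eq;label}
    \bigl([b(x)]_F,\ [b(\tilde{a}x)]_F,\ z_j(x)\bigr)\in R(x).
\end{equation}
By Claim~\ref{claim;labels}, for densely many boxes $O''\subset O'$ there are a single $j$ and a finite $M\subset T_{<\gamma}$ such that \eqref{eq;label} holds generically on $O''$ and $W_M\subset S(z_j\rest O'')$.

Fix such a box.
Let $g$ have value $h$ at the nodes of $T_n$ which lie in no cone of a member of $M$, and value $1$ at all other nodes.
As in Lemma~\ref{lem;approximation}, these are the values of a member of $X$.
Since $\gamma\leq\beta_n$, all the nodes of $T_n$ of rank at least $\beta_n$ have value $h$.
Thus $g\in G_n$, $g(r_n)=h$ and $g\in W_M$.
So $g$ preserves $O''$, and for generic $x\in O''$,
\begin{equation*}
    R(gx)=R(x),\qquad b(gx)\mathrel{F}b(x),\qquad z_j(gx)=z_j(x).
\end{equation*}
Comparing \eqref{eq;label} at $x$ and at $gx$, we conclude from (J2) that $b(\tilde{a}gx)\mathrel{F}b(\tilde{a}x)$.
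Now $\tilde{a}\tilde{h}(\tilde{a}g)^{-1}\in G_n[1]\subset S'$, so
\begin{equation*}
    b(\tilde{a}\tilde{h}x)\mathrel{F}b(\tilde{a}x)\quad\text{for generic }x\in O''.
\end{equation*}

The last equivalence no longer involves $g$ or $j$, and so it holds generically on all of $O'$.
That is, $\tilde{a}\tilde{h}\tilde{a}^{-1}\in S'$.
Since $\tilde{h}\in S'$, we get $(aha^{-1}h^{-1})_{[n]}\in S'$.
By \eqref{eq;commutators}, these elements together with $G_n[1]$ generate $G_n[N_{e(n)+1}]$.
\end{proof}

Put $e'=e+\varphi+1$ and let $g\in N[e',m]$.
The group $X_O$ is closed and contains $G_n[N_{e(n)}]$ for $n\geq m$, so $g\in X_O$.
Fix $k$.
By the two claims, and since $F$ has depth $\varphi$, for densely many boxes $O'\subset O$ there is $m'\geq m$ such that $N[e',m']$ is contained in the generic stabilizers of $p_k\rest O'$, $q_k\rest O'$ and $z_k\rest O'$.
Write $g=g'g''$, with $g''\in N[e',m']$ and $g'\in\prod_{m\leq n<m'}G_n[N_{e(n)}]\subset S(f)$.
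For generic $x\in O'$, the $k$-th triple of $f(x)$ is equivalent to the $k$-th triple of $f(g''x)$.
So it represents a member of $R(g''x)=R(gx)$.

As $k$ was arbitrary, $R(x)\subset R(gx)$ for generic $x\in O$.
The same holds for $g^{-1}$, and therefore $g\in S(f)$.
\end{proof}

\begin{cor}\label{cor;depth}
For $d<\omega$, every member of $\CC^d_{\alpha,\beta}$ has depth the constant function $d$.
Every member of $\CC_{\alpha,\beta}$ has depth $\varphi$ for some $\varphi\in\omega^\omega$.
\end{cor}
\begin{proof}
Use induction, with Lemma~\ref{lem;depth-basic} and Proposition~\ref{prop;depth-jump}.
For the second statement, recall that any countably many functions are eventually dominated by a single one.
\end{proof}

\begin{prop}\label{prop;no-reduction}
Suppose that $F$ has depth $\varphi$ and that $\Delta_{\varphi(n)}\neq 1$ for all $n$.
Then $E_\Delta\rest C\not\leq_B F$ for every non-meager Borel set $C\subset X$.
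\end{prop}
\begin{proof}
Let $f$ be a Borel homomorphism from $E_\Delta\rest C$ to $F$.
Take a box $O$ in which $C$ is comeager, and regard $f$ as a map on $O$ by giving it a constant value on $O\setminus C$.
Then $G\cap X_O\subset S(f)$, so $f$ is $(0,m)$-symmetric for some $m$.
Hence $N[\varphi,m]\subset S(f)$.
Choose $a_n\in N_{\varphi(n)}\setminus\{1\}$ and let $g=\prod_{n\geq m}(a_n)_{[n]}$.
Then $g\in S(f)$, while $g\notin G$ since $N\cap H=1$.
For generic $x\in O$, the points $x$ and $gx$ lie in $C$, are not $E_\Delta$-equivalent, and have $F$-equivalent images.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm;groups}]
Part (1) is Proposition~\ref{prop;upper}.
Let $C$ be a non-meager Borel set.
By Corollary~\ref{cor;depth} and Proposition~\ref{prop;no-reduction}, if $\Delta_d\neq 1$ then $E_\Delta\rest C\notin\CC^d_{\alpha,\beta}$, and if $\Delta$ is not nilpotent then $E_\Delta\rest C\notin\CC_{\alpha,\beta}$.
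Conversely, if $\Delta_d=1$ then $G$ has class at most $d$.
In that case $E_\Delta\in\CC^d_{\alpha,\beta}$, by part (1) and Theorem~\ref{thm;nilpotent}, which is proved independently in the next section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm;main}]
Take $\Delta=S_3$.
Then $E_\Delta\leq_B{\cong^\ast_{\alpha+1,<\beta}}$ and $E_\Delta\notin\CC_{\alpha,\beta}$, while $\CC_{\alpha,\beta}$ is closed downwards under $\leq_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm;homomorphisms}]
Let $\hat{E}=E(K)$, which reduces to $\cong_\alpha$ by Lemma~\ref{lem;ranks}.
Let $f$ be a Borel homomorphism from $E_\Delta$ to some $F\in\CC_{\alpha,\beta}$.
It is $(0,0)$-symmetric on the box $X$, and $N_i=N$ for all $i$.
By Corollary~\ref{cor;depth}, $S(f)$ contains $\prod_nG_n[N]$.
It also contains $U$, and so it contains $K$.
By Kuratowski-Ulam the set $C=\set{x}{\forall^\ast g\in K\ (f(gx)\mathrel{F}f(x))}$ is comeager.
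If $x\in C$, $k\in K$ and $kx\in C$, then $f(kx)\mathrel{F}f(gkx)\mathrel{F}f(x)$ for generic $g\in K$.
\end{proof}

\section{Nilpotent groups}\label{sec;nilpotent}

\begin{proof}[Proof of Theorem~\ref{thm;nilpotent}]
In this proof only, $G$ is an arbitrary non-Archimedean Polish group of class at most $d$, and $E$ is induced by a Borel action of $G$ on a standard Borel space $X$.
Let $f$ be a reduction of $E$ to $J_\alpha(\cong_\alpha)$, and let $R(x)$ be the system enumerated by $f(x)$.

We first note that a system with a distinguished member has rank $\alpha$.
Given an $\alpha$-system $R$ over $\cong_\alpha$ and a set $b$ occurring in it, let
\begin{align*}
    C_1&=\set{\langle z,w\rangle}{\exists a\,\bigl((b,a,z)\in R\text{ and }w\in a\bigr)},\\
    C_2&=\set{\langle z_1,z_2,z\rangle}{\exists a_1,a_2\ \bigl((b,a_1,z_1),\,(b,a_2,z_2),\,(a_1,a_2,z)\in R\bigr)}.
\end{align*}
Both sets are in $\Pow^\alpha$.
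Code the pair $(C_1,C_2)$ by a non-empty set $c(R,b)\in\Pow^\alpha$.
Writing $a_z=\set{w}{\langle z,w\rangle\in C_1}$, properties (J1) and (J2) give
\begin{equation*}
    R=\set{(a_{z_1},a_{z_2},z)}{\langle z_1,z_2,z\rangle\in C_2}.
\end{equation*}
So $c(R,b)$ determines $R$.

Let $b(x)\in\Pow^\alpha$ be the first entry of the first triple of $f(x)$.
Let $V_j$, $j<\omega$, be open subgroups forming a basis at the identity of $G$.
Let $D_j$ be the Borel set of all $x$ for which $v\mapsto b(vx)$ is constant on a comeager subset of $V_j$, and call the constant value $b_j(x)$.
Both $D_j$ and $b_j$ are $V_j$-invariant.
The set $b_j(x)$ occurs in $R(x)$, so we can choose a code for it in a Borel way, namely the first one listed by $f(x)$.

For each $x$, the map $g\mapsto b(gx)$ has countable range and Borel fibers.
It is therefore generically constant on some coset $V_jg$, and then $gx\in D_j$.
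Let $j(x)$ be the least $j$ such that the orbit of $x$ meets $D_j$.
This function is invariant, and it is Borel because $G\cdot D_j$ is a countable union of translates of $D_j$.
Let $c_0(x)$ be a code for $c(R(x),b_{j(x)}(x))$ if $x\in D_{j(x)}$, and a code for $\emptyset$ otherwise.

Fix $j$ and work on the invariant set where $j(x)=j$.
Let $1=\zeta_0\leq\dots\leq\zeta_d=G$ be the upper central series, and put $U_i=V_j\zeta_i$.
Since $[\zeta_{i+1},G]\subset\zeta_i$, the open subgroup $U_i$ is normal in $U_{i+1}$, and $U_{i+1}/U_i$ is countable and abelian.
Let $\sigma_i\colon\Gamma\to U_{i+1}$ be a function which lifts a surjective homomorphism $\Gamma\to U_{i+1}/U_i$, and define
\begin{equation*}
    c_{i+1}(x)=\bigl(c_i(\sigma_i(s)x)\bigr)_{s\in\Gamma}.
\end{equation*}
The map $c_0$ sends each $U_0$-orbit into one $F_0$-class.
Suppose that $c_i$ sends each $U_i$-orbit into one $F_i$-class, and let $g\in U_i\sigma_i(s')$.
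Then $\sigma_i(s)g\in U_i\sigma_i(s+s')$ for all $s$, so $c_{i+1}(gx)$ is coordinatewise $F_i$-equivalent to a shift of $c_{i+1}(x)$.
Thus $c_{i+1}$ sends each $U_{i+1}$-orbit into one $F_{i+1}$-class.

Combining the pieces for all $j$, we get a Borel homomorphism $c_d$ from $E$ to $F_d$.
The set of members of $\Pow^\alpha$ coded by the entries of $c_d(x)$ depends only on the $F_d$-class of $c_d(x)$.
By induction, it is the set of values coded by $c_0$ on the orbit of $x$.
It has a non-empty member, and any such member determines $R(x)$.
So $c_d$ is a reduction.
Finally, $F_d\in\CC^d_{\alpha,\beta}$ by \eqref{eq;jump-facts}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor;varieties}]
If $\mathcal{V}$ contains a non-abelian group then it contains a countable one, $\Delta$, and it contains every subgroup of $\Delta^\N$.
Apply Theorem~\ref{thm;groups} with $d=1$.
If all groups in $\mathcal{V}$ are abelian, apply Theorem~\ref{thm;nilpotent}, noting that $F_1\leq_B{\cong^\ast_{\alpha+1,0}}$ by \eqref{eq;jump-facts} and Fact~\ref{fact;ranks}(2).
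\end{proof}

\section{Between the levels}\label{sec;gaps}

We return to the notation of Section~\ref{sec;construction}, and use the same $T$ for all groups.

\begin{lem}\label{lem;primes}
Suppose that $\Delta$ has an element of prime order $p$, and that $\Delta'$ is a countable torsion group with no element of order $p$.
Then $E_\Delta\rest C\not\leq_B E_{\Delta'}$ for every non-meager Borel set $C$.
\end{lem}
\begin{proof}
Let $G'$, $U'$ and $H'$ be the groups constructed from $\Delta'$, and let $F=E(U')$.
Suppose that $f$ is a reduction, and regard it as a map on a box $O$ in which $C$ is comeager.
Each $E_{\Delta'}$-class contains only countably many $F$-classes.
By Kuratowski-Ulam and Lemma~\ref{lem;localization}, after shrinking $O$ we may assume that $S=S(f,F)$ contains an open subgroup of $G$.
Fix $a\in N$ of order $p$, and fix $m$ such that $G_n\subset X_O$ and $G_n[1]\subset S$ for all $n\geq m$.
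Given $n\geq m$, we show that $\tilde{a}=a_{[n]}$ belongs to $S$.

For generic $x\in O$ and $i\in\Z/p\Z$ let
\begin{equation*}
    c_i(x)=U'f(\tilde{a}^ix)f(x)^{-1},
\end{equation*}
a right coset of $U'$ in $G'$.
Let $\theta(x)$ be the orbit of the tuple $(c_i(x))_i$ under simultaneous right multiplication by $G'$.
Then $\theta$ is a Borel map into a countable set.

If $v\in G_n[1]$ then $\tilde{a}^iv\tilde{a}^{-i}\in G_n[1]\subset S$, so generically $U'f(\tilde{a}^ivx)=U'f(\tilde{a}^ix)$.
Hence $c_i(vx)=c_i(x)f(x)f(vx)^{-1}$ for all $i$, and $\theta(vx)=\theta(x)$.
This shows that $G_n[1]\subset S(\theta,=)$.
By Lemma~\ref{lem;complexity} and Fact~\ref{fact;category}(2), the latter group is closed in $X$.
The finitely supported members of $G_n$ belong to $G_n[1]$, and $\tilde{a}$ is a limit of these in $X$.
So $\theta(\tilde{a}x)=\theta(x)$ for generic $x$.

Since $c_i(\tilde{a}x)=c_{i+1}(x)f(x)f(\tilde{a}x)^{-1}$, for generic $x$ there is $k\in G'$ with $c_{i+1}(x)=c_i(x)k$ for all $i\in\Z/p\Z$.
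As $c_0(x)=U'$, we get $c_1(x)=U'k$ and $k^p\in U'$.
For every $j$, the element $k(r_j)$ has finite order prime to $p$, so it is a power of $k(r_j)^p\in H'$.
Thus $k\in U'$ and $c_1(x)=U'$.
This says that $f(\tilde{a}x)\mathrel{F}f(x)$, and so $\tilde{a}\in S$.

By Lemma~\ref{lem;ranks}, $F$ is potentially $\BP^0_{\alpha+1}$.
So $S\cap K$ is closed in $K$, by Lemmas~\ref{lem;complexity} and \ref{lem;Borel-subgroups}.
It follows that $S$ contains $\prod_{n\geq m}a_{[n]}$.
This element is not in $G$, which contradicts $f$ being a reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm;gaps}]
For a prime $p$ let $\mathrm{UT}_p$ be the group of upper unitriangular $p\times p$ matrices over the field with $p$ elements.
It is a $p$-group of class $p-1$.
Fix an injection $s\mapsto p_s$ from $\N^{<\omega}$ to the primes, and for $r\in\N^\N$ let
\begin{equation*}
    \Delta^r=\bigoplus_{n<\omega}\mathrm{UT}_{p_{r\rest n}}\ \leq\ \Delta^\ast=\bigoplus_p\mathrm{UT}_p.
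\end{equation*}
No $\Delta^r$ is nilpotent, and for $r\neq r'$ the pair $\Delta^r,\Delta^{r'}$ satisfies the hypothesis of Lemma~\ref{lem;primes}.
The relation $E_{\Delta^r}$ is the restriction of $E_{\Delta^\ast}$ to $X_r=(\Delta^r\times\Delta^r)^L$.

For a Borel set $P\subset\N^\N\times\N^\N$, let $E^P$ be the disjoint union of $F$ with the restriction of ${=}\times{=}\times E_{\Delta^\ast}$ to
\begin{equation*}
    \set{(r,y,x)}{(r,y)\in P,\ x\in X_r}.
\end{equation*}
By Proposition~\ref{prop;upper} and \eqref{eq;jump-facts}, $F\leq_B E^P\leq_B{\cong^\ast_{\alpha+1,<\beta}}$.
For a Borel set $A\subset\N^\N$ write $E^A$ for $E^{A\times\{0\}}$, where $0$ is the constant sequence.
We claim that
\begin{equation}\label{eq;uniformization}
    E^A\leq_B E^P\iff P\text{ contains the graph of a Borel function }A\to\N^\N.
\end{equation}
Such a function clearly gives a reduction.
Conversely, let $f$ be a reduction and fix $r\in A$.
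The group inducing $E_{\Delta^r}$ is dense in $X_r$, so every invariant Borel subset of $X_r$ is meager or comeager.
Therefore $x\mapsto f(r,0,x)$ sends a comeager subset of $X_r$ either into the domain of $F$, or into a single piece $\{(r',y)\}\times X_{r'}$ with $(r',y)\in P$.
Theorem~\ref{thm;groups} rules out the first case, and Lemma~\ref{lem;primes} gives $r'=r$ in the second.
The spaces $X_r$ can be identified with $\N^L$ by homeomorphisms which are Borel in $r$, by enumerating $\Delta^r\times\Delta^r$ in the order of a fixed enumeration of $\Delta^\ast\times\Delta^\ast$.
So by Fact~\ref{fact;category}(1) the function $r\mapsto y$ has a Borel graph.
This proves \eqref{eq;uniformization}.

By \eqref{eq;uniformization}, $E^A\leq_B E^{A'}$ if and only if $A\subset A'$.
Also, for a tree $\tau$ on $\N\times\N$ with set of branches $[\tau]$, we have $E^{\N^\N}\leq_B E^{[\tau]}$ if and only if $[\tau]$ contains the graph of a total Borel function.
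Adams and Kechris \cite{AK00} proved that the set of trees with this property is $\BS^1_2$-complete.
\end{proof}

\end{document}
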